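# Gaussian fluctuations of the eigenvalue counting function at every energy for two-dimensional magnetic random Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolai and Kumar proved a central limit theorem (CLT) for $\operatorname{Tr}f(H_\Lambda)$, where $H$ is a magnetic alloy-type Schrödinger operator and $f$ is a decaying $C^1$ function. In dimensions $d\le2$, under a covering condition and for Riemann integrable single-site densities, we prove the CLT for test functions of bounded variation. This includes the eigenvalue counting function at every energy, with no localization hypothesis. We determine exactly the energies at which its limiting variance is positive. In every dimension, and under the original hypotheses on the model, we extend the Dolai–Kumar theorem to Sobolev test functions and lower the decay threshold from $d+1$ to $d/2$.

## 1. Results

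### The model

Let $A(x)=\frac12Bx$ with $B$ a real skew-symmetric matrix, possibly zero, and put $\mathsf D=i\nabla+A$. Let $u\in L^\infty(\mathbb R^d)$ be real and compactly supported, and $u_n=u(\cdot-n)$. Let $(\omega_n)_{n\in\mathbb Z^d}$ be i.i.d. with a compactly supported law $\mu$. Write $[a,b]$ for the convex hull of $\operatorname{supp}\mu$, and assume $a<b$.

A *box* $\Lambda$ is an open axis-parallel cube of side at least 1, equipped with Dirichlet or Neumann boundary conditions. Put $\Lambda_L=(-L/2,L/2)^d$ and
$$H_\Lambda(\omega)=\mathsf D^2+V_\omega\quad\text{on }L^2(\Lambda),\qquad V_\omega=\sum_n\omega_nu_n .$$
Its eigenvalues are $E_1\le E_2\le\cdots$, and $N_\Lambda(E,\omega)=\#\{j:E_j\le E\}$. Let $\mathcal N$ be the integrated density of states (IDS), and let $\Sigma=\operatorname{supp}d\mathcal N$ be the almost sure spectrum. Let $\mathcal N_t$ be the right-continuous IDS of the periodic operator with all $\omega_n=t$.

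Test functions $f$ are real, left-continuous and of locally bounded variation. Since our operators are uniformly bounded below, we take $f$ constant near $-\infty$. With $\nu=-df$, put
$$Y_\Lambda(f)=\sum_j\big(f(E_j)-\mathbb Ef(E_j)\big)=\int\big(N_\Lambda(E)-\mathbb EN_\Lambda(E)\big)\,\nu(dE).\tag{1.1}$$
Both expressions converge absolutely under the hypotheses below (see §5). If $f(H_\Lambda)$ is trace class, they equal $\operatorname{Tr}f(H_\Lambda)-\mathbb E\operatorname{Tr}f(H_\Lambda)$.

### Previous results

The best result I know for this model is due to Dolai and Kumar [1]. If $f\in C^1$ and $f,f'=O(E^{-m})$ with $m>d+1$, then $L^{-d/2}Y_{\Lambda_L}(f)$ has a Gaussian limit, independent of the boundary condition. Its variance is positive if $f$ is strictly monotone and $u\ne0$ has one sign.

On $\mathbb Z^d$, the CLT is known for polynomials (Grinshpon–White [2]) and for $C^1$ functions (Dolai [3]). For the counting function, Reznikova [4] proved CLTs in dimension one. For the lattice counting function in higher dimensions, there is a mesoscopic CLT in the localized regime [5], and there are concentration inequalities [6]. I know of no earlier CLT for the counting function in dimension greater than one that avoids localization.

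### New results

Write $\langle E\rangle=(1+E^2)^{1/2}$. Some statements use the following standard hypothesis.

**(C)** $u\ge0$, $\sum_nu_n\ge u_->0$ a.e., and $\mu$ has a bounded density $\rho$.

**Theorem 1.** *Assume one of the following.*

- *(a) $d\le2$, (C) holds, $\rho$ is Riemann integrable, and $\int\langle E\rangle^{d/2}\,|df|(E)<\infty$.*
- *(b) $d\ge1$, (C) holds, $f$ is locally absolutely continuous, and $\langle E\rangle^{d/2}f'\in L^1$.*
- *(c) $d\ge1$, $f$ is locally absolutely continuous, and $\langle E\rangle^sf'\in L^p$ for some $s>d/2$ and $1<p\le\infty$.*

*Then $\sigma_f^2=\lim_{L\to\infty} L^{-d}\operatorname{Var}Y_{\Lambda_L}(f)$ exists and is finite, and $L^{-d/2}Y_{\Lambda_L}(f)$ converges in law to a centered Gaussian of variance $\sigma_f^2$. The convergence holds jointly for finitely many test functions. The Dirichlet and Neumann statistics differ by $o(L^{d/2})$ in $L^2(\mathbb P)$.*

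**Theorem 2.** *Assume (C), and consider the condition*
$$\mathcal N_a(E-)>\mathcal N_b(E).\tag{1.2}$$

*(i) In every dimension, $\operatorname{Var}N_{\Lambda_L}(E)\le C\langle E\rangle^dL^d$. If (1.2) holds, then $\liminf L^{-d}\operatorname{Var}N_{\Lambda_L}(E)>0$. Condition (1.2) holds for all $E\in\Sigma$ outside a locally finite set.*

*(ii) Let $d\le2$ and let $\rho$ be Riemann integrable. Then*
$$\Big(L^{-d/2}\big(N_{\Lambda_L}(E)-\mathbb EN_{\Lambda_L}(E)\big)\Big)_{E\in\mathbb R}$$
*converges in finite-dimensional distributions to a centered Gaussian process. Its covariance is continuous and independent of the boundary condition. Its variance at $E$ is positive if and only if (1.2) holds.*

For example, take the Landau Hamiltonian with field strength $B_0>0$, with $u=1_{[-1/2,1/2)^2}$ and $\mu$ uniform on $[a,b]$. The limit is nondegenerate exactly on $\bigcup_{k\ge0}\big((2k+1)B_0+a,\,(2k+1)B_0+b\big)$. When the bands are disjoint, dynamical localization is known to fail somewhere in each of them [7].

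**Proposition 3.** *In case (c), $\sigma_f^2>0$ if $\int(\mathcal N_{t'}-\mathcal N_t)\,d\nu\ne0$ for some $t,t'\in\operatorname{supp}\mu$. In particular, this holds if $f$ is strictly monotone and $u\neq0$ has one sign.*

Case (c) and Proposition 3 contain the CLT and the positivity statement of [1]. For $p=\infty$ the threshold $d/2$ is sharp. Indeed, take $u=1_{[0,1)^d}$ and $f'=E^{-d/2}$ for large $E$. By Weyl's law, $\sum_j[f(E_j(\omega))-f(E_j(\omega'))]$ diverges whenever $V_\omega\ge V_{\omega'}+\delta$ on $\Lambda$ with $\delta>0$, so (1.1) is not defined.

The method also gives regularity of the density of states at all energies and all disorder strengths. Most known results of this kind concern the localized regime; see the discussion in [8].

**Corollary 4.** *If $d\le2$, $u\ge0$, $\sum_nu_n=1$ and $\rho\in C^1_c(\mathbb R)$, then $\mathcal N\in C^1(\mathbb R)$.*

I do not prove the CLT for the counting function when $d\ge3$.

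### Method

In finite volume, the effect of one site on $N_\Lambda(E)$ is an integer that may be very sensitive to the distant boundary. We show that it becomes insensitive after averaging over an annulus.

Shifting the potential by $sW$, with $s$ Cauchy distributed, acts like adding the absorbing potential $-iW$. This is Lloyd's identity [9]. For $d\le2$, the profile $W\approx1/(|x|\log|x|)$ is square summable, so far from the origin the shift barely changes the law of the disorder. Yet it is not summable along any path to infinity, so it absorbs waves. This use of two-dimensionality is borrowed from Mermin–Wagner-type arguments, especially McBryan–Spencer [10].

Using several disjoint annuli then controls every fixed degree of the Hoeffding decomposition. That suffices for a martingale approximation. Martingale differences are also used in [1].

## 2. Notation and standard facts

For points, $|x|$ is the maximum norm and $\langle x\rangle=(1+|x|^2)^{1/2}$. Gradients carry the Euclidean norm. Fix an integer $r$ with $\operatorname{supp}u\subset Q=(-r,r)^d$.

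Let $\mathcal H_M$ be the class of operators $\mathsf D^2+V$ on boxes with $V$ real and $\|V\|_\infty\le M$. Write $N(H,E)$ for the counting function of $H$. Constants may depend on the model and on $M$, but never on the box. The notation $\Lambda\to\mathbb R^d$ means $\operatorname{dist}(0,\Lambda^c)\to\infty$, with arbitrary boundary conditions.

Let $\omega^{n\to x}$ be $\omega$ with $\omega_n$ replaced by $x$. The one-site spectral shift function is
$$\xi_\Lambda(E,\omega)=N_\Lambda(E,\omega^{0\to a})-N_\Lambda(E,\omega).$$

We use the following standard facts.

**Covariance and the IDS** [11]. Magnetic translations give $N_\Lambda(E,\omega)=N_{\Lambda-n}(E,\tau_n\omega)$, where $(\tau_n\omega)_m=\omega_{m+n}$. Also $L^{-d}\mathbb EN_{\Lambda_L}(E)\to\mathcal N(E)$ at continuity points of $\mathcal N$, and likewise for $\mathcal N_t$.

**Heat kernel.** The diamagnetic inequality [12] and the method of images give, for $H\in\mathcal H_M$ and $0<t\le1$,
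$$|e^{-tH}(x,y)|\le Ct^{-d/2}e^{-|x-y|^2/(8t)}.\tag{2.1}$$
In particular, $N(H,E)\le C|\Lambda|\langle E\rangle^{d/2}$.

**Birman–Solomyak formula.** For bounded real $v$ and $g\in C_c(\mathbb R)$,
$$\int g(E)\,[N(H,E)-N(H+tv,E)]\,dE=\int_0^t\operatorname{Tr}\big(v\,g(H+xv)\big)\,dx.\tag{2.2}$$
In a box, this is the Hellmann–Feynman formula integrated along finitely many eigenvalue branches. For $v\ge0$ it is an identity between measures, so $g$ may be an indicator function.

**Spectral averaging** [13]. For $H$ self-adjoint, $v\ge0$ bounded and $J$ an interval,
$$\int_{\mathbb R}\langle\sqrt v\varphi,1_J(H+xv)\sqrt v\varphi\rangle\,dx\le|J|\,\|\varphi\|^2.\tag{2.3}$$

**Two consequences of the product rule.** Let $q_\Lambda(\varphi,\psi)=\langle\mathsf D\varphi,\mathsf D\psi\rangle+\langle\varphi,U\psi\rangle$, with $U$ bounded and possibly complex. Let $\eta$ be real, Lipschitz and compactly supported in $\Lambda\cap\Lambda'$. For $\varphi,\psi$ in the form domains on $\Lambda,\Lambda'$ respectively,
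$$|q_\Lambda(\varphi,\eta\psi)-q_{\Lambda'}(\eta\varphi,\psi)|\le\int|\nabla\eta|\,\big(|\mathsf D\varphi||\psi|+|\varphi||\mathsf D\psi|\big).\tag{2.4}$$
For any real Lipschitz $\chi$ we have the IMS identity $\|\mathsf D(\chi\psi)\|^2=\operatorname{Re}\langle\mathsf D(\chi^2\psi),\mathsf D\psi\rangle+\|\psi\nabla\chi\|^2$. Hence, if $q_\Lambda(\chi^2\psi,\psi)=0$ and $\operatorname{Re}U\ge-K$ on $\operatorname{supp}\chi$, then
$$\|\mathsf D(\chi\psi)\|^2\le\int(K\chi^2+|\nabla\chi|^2)|\psi|^2.\tag{2.5}$$
This Caccioppoli inequality holds up to the boundary, for either boundary condition.

## 3. Bounds on the spectral shift function

Related $L^p(dE)$ bounds appear in [14], and bounds on $\mathbb E\xi$ appear in [15, 16]. We need all moments, explicit energy dependence, and a first-moment bound independent of the potential far away. We therefore give proofs.

Put $w(x)=\langle x\rangle^{-d}$, and write $s_k$ for singular values.

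**Lemma 3.1.** *Let $H\in\mathcal H_M$, $\lambda\ge1$ and $P=1_{(-\infty,\lambda]}(H)$. Then $\operatorname{Tr}(w^2P)\le C\lambda^{d/2}$. For each $m\in\mathbb N$ there is an operator $T$ such that*
$$w^{m+1}P=TwP,\qquad s_k(T)\le C_m(\lambda^{d/2}/k)^{m/2}.$$

*Proof.* Put $S=e^{-H/\lambda}$. By (2.1) and $w(x)/w(y)\le C\langle x-y\rangle^d$,
$$\|w^{j+1}Sw^{-j}\|_{\rm HS}\le C_j\lambda^{d/4}\qquad(j\ge0).$$
The trace bound follows from $P\le e^2S^2$.

Choose $h\in C_c^\infty(\mathbb R)$ with $h(x)=1/x$ on $[e^{-1},e^M]$, so that $Sh(S)P=P$. Let $\vartheta=\langle x\rangle$ and $\operatorname{ad}X=[\vartheta,X]$. Schur's test and (2.1) give $\|\operatorname{ad}^kS\|\le C_k$. Duhamel's formula then gives $\|\operatorname{ad}^ke^{itS}\|\le C_k\langle t\rangle^k$, and Fourier inversion gives $\|\operatorname{ad}^kh(S)\|\le C_k$. Since $\vartheta\ge1$ and
$$X\vartheta^l=\sum_{k=0}^l\binom lk\vartheta^{l-k}(-\operatorname{ad})^kX,$$
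we obtain $\|w^jh(S)w^{-j}\|\le C_j$.

Thus $T_j=w^{j+1}Sh(S)w^{-j}$ satisfies $\|T_j\|_{\rm HS}\le C_j\lambda^{d/4}$ and $T_jw^jP=w^{j+1}P$. Take $T=T_m\cdots T_1$. Hölder's inequality for Schatten classes gives $\sum_ks_k(T)^{2/m}\le C_m\lambda^{d/2}$. ∎

**Lemma 3.2.** *Let $H,H'\in\mathcal H_M$ act on the same box, with potentials that agree outside $Q$. For $\lambda\ge1$, $E\le\lambda$, $0<\varepsilon\le1$ and $m\in\mathbb N$,*
$$N(H,E)\le N(H'-\varepsilon w^2,E)+C_m\lambda^{d/2}\varepsilon^{-1/m}.$$

*Proof.* We have $H'-H\le Cw^{2m+2}$. Consider the $\psi\in\operatorname{Ran}1_{(-\infty,E]}(H)$ for which $w\psi$ is orthogonal to the first $k$ right singular vectors of $T$. They form a subspace of codimension at most $k$, on which
$$\langle\psi,(H'-H)\psi\rangle\le Cs_{k+1}(T)^2\|w\psi\|^2.$$
The right side is at most $\varepsilon\|w\psi\|^2$ for $k=\lfloor C_m\lambda^{d/2}\varepsilon^{-1/m}\rfloor$ with $C_m$ large. Apply the min–max principle. ∎

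We shall use the following implication for a function $\zeta\ge0$ on any measure space:
$$\int\zeta\le C\ \text{ and }\ \int(\zeta-C_m\varepsilon^{-1/m})_+\le C\varepsilon\ \ (m\in\mathbb N,\ 0<\varepsilon\le1)\quad\Longrightarrow\quad\int\zeta^q\le C_q\ \ (1\le q<\infty).\tag{3.1}$$
Indeed, the hypotheses give $\int(\zeta-t)_+\le C'_m(1+t)^{-m}$, and $\zeta^q=q(q-1)\int_0^\infty(\zeta-t)_+t^{q-2}dt$ for $q>1$.

**Lemma 3.3.** *For all $\omega\in[a,b]^{\mathbb Z^d}$, $\lambda\ge1$ and $1\le q<\infty$,*
$$\|\xi_\Lambda(\cdot,\omega)\|_{L^q(-\infty,\lambda)}\le C_q\lambda^{d/2}.$$

*Proof.* Let $X_t(E)$ be the sum of $N(H-tw^2,E)-N(H,E)$ over the two operators $H$ defining $\xi_\Lambda$. By (2.2) and Lemma 3.1, $\int_{-\infty}^\lambda X_t\le Ct\lambda^{d/2}$ for bounded $t\ge0$. Min–max gives $|\xi_\Lambda|\le X_{t_0}$ for a constant $t_0$. Lemma 3.2 gives $|\xi_\Lambda|\le C_m\lambda^{d/2}\varepsilon^{-1/m}+X_\varepsilon$. Apply (3.1) to $\lambda^{-d/2}|\xi_\Lambda|$. ∎

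For $K\ge1$, call a random variable *$K$-regular* if it has a density bounded by $K$ and supported in $[-K,K]$.

**Lemma 3.4.** *Let $u$ be as in (C), and let the $\omega_n$ be independent, not necessarily identically distributed. For $\lambda\ge1$ and $E\le\lambda$, put*
$$\Xi=N_\Lambda(E,\omega^{0\to-K})-N_\Lambda(E,\omega^{0\to K}).$$

*(i) Suppose that $\omega_n$ is $K$-regular for $|n|\le2r$. Then, for intervals $J\subset(-\infty,2\lambda]$,*
$$\mathbb E\operatorname{Tr}(u1_J(H_\Lambda))\le C_K\lambda^{d/2}|J|,\qquad\mathbb E\,\Xi\le C_K\lambda^{d/2}.$$
*The other $\omega_n$ are arbitrary, and $C_K$ does not depend on them.*

*(ii) If all $\omega_n$ are $K$-regular, then $\|\Xi\|_{L^q(\mathbb P)}\le C_{K,q}\lambda^{d/2}$ for all $q<\infty$.*

*Proof.* (i) Put $\ell_j=r+1-2^{-j}$ and $Q_j=(-\ell_j,\ell_j)^d\cap\Lambda$ for $j\ge0$. Only the $u_n$ with $|n|\le2r$ meet $Q_\infty=\bigcup_jQ_j$. So $V_\omega$ and $A$ are bounded there by constants. By (2.5), an eigenfunction with eigenvalue at most $2\lambda$ satisfies
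$$\|\nabla\psi\|_{L^2(Q_j)}^2\le C\lambda4^j\|\psi\|_{L^2(Q_{j+1})}^2.$$

Cut $Q_j$ into at most $Ch_j^{-d}$ rectangles with sides at most $h_j=c\lambda^{-1/2}2^{-j}$. Let $F_j$ be the orthogonal projection onto the span of their indicators. For a small constant $c$, Poincaré's inequality gives
$$\|\psi\|_{L^2(Q_j)}^2\le\|F_j\psi\|^2+2^{-d-1}\|\psi\|_{L^2(Q_{j+1})}^2.$$
Iterating gives $\|\psi\|_{L^2(Q_0)}^2\le\langle\psi,\Gamma\psi\rangle$, where $\Gamma=\sum_j2^{-(d+1)j}F_j$. The operator $\Gamma$ is nonrandom, and $\operatorname{Tr}\Gamma\le C\lambda^{d/2}$. Summing over eigenfunctions,
$$\operatorname{Tr}(u1_J(H_\Lambda))\le\|u\|_\infty\operatorname{Tr}(\Gamma1_J(H_\Lambda)).$$

A nonrandom unit vector $\varphi$ supported in $Q_\infty$ equals $\sum_{|n|\le2r}\sqrt{u_n}\varphi_n$, where $\varphi_n=\sqrt{u_n}\varphi/\sum_mu_m$. Applying (2.3) in each of these variables gives $\mathbb E\|1_J(H_\Lambda)\varphi\|^2\le C|J|$. Summing over the eigenvectors of $\Gamma$ proves the first bound.

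Now take $\omega_0$ uniform on $[-K,K]$, which does not affect $\Xi$. By (2.2), $\mathbb E\int_J\Xi\,dE\le C\lambda^{d/2}|J|$. Let $J=[E,E+\delta]$ and $\delta\downarrow0$. Right-continuity and Fatou's lemma give the second bound.

(ii) By (C), $w^2\le\sum_n\kappa_nu_n$ with $\kappa_n=C\langle n\rangle^{-2d}$, a summable sequence. Two applications of Lemma 3.2 give
$$\Xi\le C_m\lambda^{d/2}\varepsilon^{-1/m}+N_\Lambda(E,\omega-\varepsilon\kappa)-N_\Lambda(E,\omega+\varepsilon\kappa).$$
Telescope the last difference one coordinate at a time. Put $K'=K+\|\kappa\|_\infty$. For nonincreasing $g$ and $t=\varepsilon\kappa_n$,
$$\mathbb E[g(\omega_n-t)-g(\omega_n+t)]\le2tK\,[g(-K')-g(K')].$$
All the shifted variables are $K'$-regular. By (i), translated to $n$, the $n$-th step has expectation at most $C\varepsilon\kappa_n\lambda^{d/2}$. Sum over $n$ and apply (3.1). ∎

Under (C), two consequences follow:
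$$\|\xi_\Lambda(E)\|_{L^q(\mathbb P)}\le C_q\langle E\rangle^{d/2},\qquad\mathbb E\operatorname{Tr}1_J(H_\Lambda)\le C\lambda^{d/2}|J||\Lambda|\quad(J\subset(-\infty,\lambda]).\tag{3.2}$$
In particular, $\mathcal N$ is continuous, and a fixed energy is almost surely not an eigenvalue.

## 4. An abstract central limit theorem

Let $L^2(\mathbb P)=\bigoplus_S\mathcal K_S$ be the Hoeffding decomposition, indexed by finite sets $S\subset\mathbb Z^d$. Here $\mathcal K_S$ consists of the functions of $(\omega_n)_{n\in S}$ with mean zero in each of these variables. We use four kinds of commuting orthogonal projections:

- $\mathbb E_T$ integrates out the variables in $T$. It keeps the sets $S$ disjoint from $T$.
- $\Delta_n=1-\mathbb E_{\{n\}}$ keeps the sets containing $n$.
- $\Pi_k$ keeps the sets with $|S|\le k$.
- $\mathsf M_n$ keeps the nonempty sets whose lexicographic maximum is $n$.

Thus $\mathsf M_n=\mathsf M_n\Delta_n$ is the martingale difference at $n$. Moreover,
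$$\operatorname{Var}F\le\sum_n\|\Delta_nF\|^2,\qquad\|(1-\Pi_k)F\|^2\le\frac1k\sum_n\|\Delta_nF\|^2.\tag{4.1}$$
The first inequality is the Efron–Stein inequality.

**Lemma 4.1.** *Let $F_\Lambda$ be centered, depend only on sites within distance $r$ of $\Lambda$, and satisfy $F_\Lambda=F_{\Lambda-n}\circ\tau_n$. Suppose that $\|\Delta_0F_\Lambda\|\le K$ for all boxes. Suppose also that, for each $k$, $\Pi_k\Delta_0F_\Lambda$ converges in $L^2$ as $\Lambda\to\mathbb R^d$.*

*Then $\mathsf M_0F_\Lambda$ has a weak limit $Z$, and*
$$\Big\|F_{\Lambda_L}-\sum_{n\in\Lambda_L\cap\mathbb Z^d}Z\circ\tau_n\Big\|^2=o(L^d).\tag{4.2}$$
*Moreover, $L^{-d}\operatorname{Var}F_{\Lambda_L}\to\|Z\|^2$, the law of $L^{-d/2}F_{\Lambda_L}$ tends to the centered Gaussian of this variance, and $\|(1-\Pi_k)Z\|^2\le K^2/k$.*

*Proof.* The family $\mathsf M_0F_\Lambda$ is bounded, and its image under each $\Pi_k$ converges. So $Z$ exists, and $\Pi_k\mathsf M_0F_\Lambda\to\Pi_kZ$ in norm. The translates $Z\circ\tau_n\in\operatorname{Ran}\mathsf M_n$ are orthogonal. Let $S_L$ be the sum in (4.2). Then
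$$\|\Pi_k(F_{\Lambda_L}-S_L)\|^2=\sum_n\big\|\Pi_k\big(\mathsf M_0F_{\Lambda_L-n}-1_{\Lambda_L}(n)Z\big)\big\|^2=o(L^d),$$
because the terms are bounded, and are small when $n$ is far from $\partial\Lambda_L$. By (4.1) and orthogonality,
$$\limsup_L L^{-d/2}\|(1-\Pi_k)(F_{\Lambda_L}-S_L)\|\le Kk^{-1/2}+\|(1-\Pi_k)Z\|.$$
Letting $k\to\infty$ proves (4.2), and hence the convergence of the variance. Applying $1-\Pi_k$ in (4.2) and using (4.1) gives the bound on $(1-\Pi_k)Z$.

It remains to prove the CLT for $S_L$. The variable $Z_l=\mathbb E[Z\mid\omega_n,\ |n|\le l]$ lies in $\operatorname{Ran}\mathsf M_0$. Replacing $Z$ by $Z_l$ therefore changes $L^{-d/2}S_L$ by $O(\|Z-Z_l\|)$ in $L^2$. Divide $\Lambda_L$ into lattice cubes of side $\ell$, separated by corridors of width $2l+1$. The sums of $Z_l\circ\tau_n$ over these cubes are i.i.d. The remaining terms have total variance at most $(Cl/\ell+o(1))L^d$. Apply the classical CLT, then let $\ell\to\infty$, and finally $l\to\infty$. ∎

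## 5. Absolutely continuous test functions

Put
$$\Phi_\Lambda(\omega)=\int\xi_\Lambda(E,\omega)\,\nu(dE).$$
In cases (a) and (b), (3.2) gives
$$\|\Phi_\Lambda\|_{L^2(\mathbb P)}\le C\int\langle E\rangle^{d/2}\,d|\nu|.\tag{5.1}$$
In case (c), let $I_0=(-\infty,1]$ and $I_j=(2^{j-1},2^j]$ for $j\ge1$. Lemma 3.3 and Hölder's inequality give
$$\sup_{\Lambda,\omega}\int|\xi_\Lambda|\,d|\nu|\le C_p\sum_j2^{jd/2}\|f'\|_{L^p(I_j)}<\infty.\tag{5.2}$$

Absolute convergence and equality in (1.1) now follow from Fubini's theorem and the identity
$$\sum_j\big|1_{E_j(\omega)\le E}-1_{E_j(\omega')\le E}\big|=|N_\Lambda(E,\omega)-N_\Lambda(E,\omega')|.$$
In cases (a) and (b), bound the right side by $C|\Lambda|\langle E\rangle^{d/2}$. In case (c), telescope over the finitely many relevant sites and use (5.2).

We have $\Delta_0Y_\Lambda(f)=-\Delta_0\Phi_\Lambda$. By Lemma 4.1, **Theorem 1 follows once $\Pi_k\Phi_\Lambda$ converges in $L^2$ for every $k$.** Independence of the boundary condition then follows from (4.2). Joint convergence follows from linearity and the Cramér–Wold device. The variance is
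$$\sigma_f^2=\|Z_f\|^2,\qquad Z_f=-\operatorname*{w-lim}_{\Lambda\to\mathbb R^d}\mathsf M_0\Phi_\Lambda.\tag{5.3}$$

**Lemma 5.1.** *For $g\in C_c(\mathbb R)$, $\operatorname{Tr}(u\,g(H_\Lambda(\omega)))$ converges as $\Lambda\to\mathbb R^d$, uniformly in $\omega\in[a,b]^{\mathbb Z^d}$.*

*Proof.* Fix a real $\eta\in C_c^\infty$ equal to 1 near 0, and put $\eta_R=\eta(\cdot/R)$. Let $M\ge\sup_\omega\|V_\omega\|_\infty$. Consider the $g\in C_0([-M,\infty))$ for which
$$\|g(H_\Lambda)\eta_R-\eta_Rg(H_{\Lambda'})\|\to0\qquad(R\to\infty),$$
uniformly in $\omega$ and in boxes $\Lambda,\Lambda'\supset\operatorname{supp}\eta_R$. These functions form a closed algebra. By (2.4), it contains $(E+M+1)^{-1}$. By Stone–Weierstrass, it is all of $C_0$.

Hence $1_Qg(H_\Lambda)1_Q$ is uniformly Cauchy in operator norm. For $g\in C_c$, Lemma 3.1 bounds its singular values by $Ck^{-2}$. It is therefore uniformly Cauchy in trace norm. ∎

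**Proof of Theorem 1 in cases (b) and (c).** If $\nu=g\,dE$ with $g\in C_c$, then (2.2) gives
$$\Phi_\Lambda(\omega)=\int_a^{\omega_0}\operatorname{Tr}\big(u\,g(H_\Lambda(\omega^{0\to x}))\big)\,dx,\tag{5.4}$$
which converges uniformly by Lemma 5.1. In case (b), approximate $f'$ by $C_c$ functions and use (5.1).

In case (c), first discard the tail of $f'$ using (5.2). The remaining part has compact support and lies in $L^p$ for some finite $p>1$. Approximate it by $C_c$ functions and use (5.2) again. ∎

In case (c), this argument shows more. The $\Phi_\Lambda$ are uniformly bounded and equicontinuous in $\omega_0$. They converge uniformly to a function $\Phi$ that is continuous on the compact space $[a,b]^{\mathbb Z^d}$.

## 6. Screening in dimensions one and two

Let $\mathfrak c(ds)=ds/(\pi(1+s^2))$. A *cell* is a set $\mathcal C=n+[0,1]^d$ with $n\in\mathbb Z^d$. Its enlargement is $\mathcal C^*=n+[-1,2]^d$.

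**Lemma 6.1 (absorption).** *Let $u\ge0$ and $\lambda\ge1$. Let $H_\Lambda,H_{\Lambda'}\in\mathcal H_M$ have the same potential $V$. Let $W\ge0$ be bounded with $Wu=0$, and let $\eta$ be real and Lipschitz with $\eta=1$ on $\operatorname{supp}u$. Assume that $W$ and $\eta$ are compactly supported in $\Lambda\cap\Lambda'$, and that*
$$|\nabla\eta|\le\varepsilon\operatorname*{ess\,inf}_{\mathcal C^*}W\quad\text{a.e. on each cell }\mathcal C.\tag{6.1}$$
*Put $m_\Lambda(J)=\int\operatorname{Tr}\big(u1_J(H_\Lambda+sW)\big)\,\mathfrak c(ds)$. There is $C=C(d,M,\lambda)$ such that, if $C\varepsilon<1$,*
$$(1-C\varepsilon)\,m_\Lambda(J)\le(1+C\varepsilon)\,m_{\Lambda'}(J)\qquad\text{for all intervals }J\subset(-\infty,\lambda).$$

*Proof.* Let $z=E+i\gamma$ with $E<\lambda$ and $\gamma>0$. Put $G=(H_\Lambda-iW-z)^{-1}$, and define $G'$ in the same way on $\Lambda'$. The map $s\mapsto(H_\Lambda+sW-z)^{-1}$ is bounded and analytic in the closed lower half-plane. Poisson's formula therefore gives
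$$\int(H_\Lambda+sW-z)^{-1}\,\mathfrak c(ds)=G.\tag{6.2}$$

Fix $h\in L^2(Q)$, and set
$$v=\sqrt u\,h,\quad k=\langle v,Gv\rangle,\quad k'=\langle v,G'v\rangle,\quad\varphi=G^*v,\quad\psi=G'v.$$
Since $\operatorname{Im}G=G(W+\gamma)G^*$ and $\operatorname{Im}G'=G'^*(W+\gamma)G'$,
$$\int W|\varphi|^2\le\operatorname{Im}k,\qquad\int W|\psi|^2\le\operatorname{Im}k'.\tag{6.3}$$

Take $U=V-iW-z$ in (2.4). Because $\eta v=v$, we have $q_\Lambda(\varphi,\eta\psi)=k'$ and $q_{\Lambda'}(\eta\varphi,\psi)=k$. Therefore
$$|k-k'|\le\tfrac12\int|\nabla\eta|\,\big(|\mathsf D\varphi|^2+|\varphi|^2+|\mathsf D\psi|^2+|\psi|^2\big).$$

Only cells with $\operatorname{ess\,inf}_{\mathcal C^*}W>0$ contribute. For such a cell, $\mathcal C^*\subset\Lambda\cap\Lambda'$ and $v=0$ on $\mathcal C^*$. So $\varphi$ and $\psi$ solve homogeneous equations there, with potentials of real part at least $-M-\lambda$. By (2.5), $\int_{\mathcal C}|\mathsf D\psi|^2\le C\int_{\mathcal C^*}|\psi|^2$, and the same holds for $\varphi$. The enlarged cells have bounded overlap, so (6.1) and (6.3) give
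$$|k-k'|\le C\varepsilon\,(\operatorname{Im}k+\operatorname{Im}k').$$

Thus $(1-C\varepsilon)\operatorname{Im}k\le(1+C\varepsilon)\operatorname{Im}k'$, uniformly in $\gamma$. By (6.2), $k$ is the Stieltjes transform of the finite measure
$$J\mapsto\int\langle v,1_J(H_\Lambda+sW)v\rangle\,\mathfrak c(ds),$$
and similarly for $k'$. Stieltjes inversion gives the same inequality between these two measures on $(-\infty,\lambda)$. Sum over an orthonormal basis of vectors $h$. ∎

For large integers $R$, let $\mathcal A_R=\{n\in\mathbb Z^d:R\le|n|\le2^R\}$.

**Proposition 6.2 (screening).** *Let $d\le2$, assume (C) with $\rho$ Riemann integrable, and fix $\lambda\ge1$. There are numbers $\delta_R\to0$ such that*
$$\big\|\mathbb E_{\mathcal A_R}\big(\xi_\Lambda(E)-\xi_{\Lambda'}(E)\big)\big\|_{L^2(\mathbb P)}\le\delta_R$$
*for all $E\le\lambda$ and all boxes $\Lambda,\Lambda'\supset[-2^{R+1},2^{R+1}]^d$.*

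*For some $p>0$, the same $\delta_R$ work for every single-site probability density $\tilde\rho$ with $(1-p/2)\rho\le\tilde\rho\le2\rho$.*

*Proof.* Constants may depend on $\lambda$. The small number $p$ is fixed in Step 2 and depends only on $r$ and $d$.

**Step 1: a smooth component of the density.** Approximate $\sqrt\rho$ from below by step functions, and then by smooth bumps. This gives $g\in C_c^\infty$ with $0\le g\le\sqrt\rho$ and $\int g^2\ge1-p/2$. Put $\rho_1=g^2/\int g^2$. Then
$$\tilde\rho=(1-p)\rho_1+p\rho_0,$$
where $\rho_0$ is a probability density supported in $[a,b]$ and bounded by $2\|\rho\|_\infty/p$.

Generate $\omega$ in two stages. First choose i.i.d. labels $\beta_n\in\{0,1\}$ with $\mathbb P(\beta_n=0)=p$. Then choose the $\omega_n$ independently with densities $\rho_{\beta_n}$. Define
$$\phi_n=\frac1{|n|\log|n|}\ \text{ on }\mathcal A_R,\quad\phi_n=0\ \text{ elsewhere},\qquad W=\sum_n\beta_n\phi_nu_n,\qquad\omega_n^s=\omega_n+s\beta_n\phi_n.$$
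Then $H_\Lambda(\omega^s)=H_\Lambda(\omega)+sW$. Since $d\le2$,
$$\|\phi\|_2^2\le C\sum_{k\ge R}\frac1{k\log^2k}\le\frac C{\log R}.\tag{6.4}$$
This is the only essential use of the dimension.

**Step 2: construction of the cutoff.** Put $r_1=r+2$. Call a site $m$ *good* if $\beta_n=1$ for all $|n-m|\le r_1$. Let $t_m$ be the essential infimum of $W$ on $m+[-2,2]^d$. By (C),
$$t_m\ge\frac c{|m|\log|m|}\quad\text{if $m$ is good and }R+r_1\le|m|\le2^R-r_1.\tag{6.5}$$

Put $D=(4r_1+1)^d$. Any set of at least $k/2$ sites contains at least $k/(2D)$ sites with disjoint $r_1$-neighborhoods. So, for a given self-avoiding path of $k$ sites, the probability that at least half of them are bad is at most
$$2^k\big((2r_1+1)^dp\big)^{k/(2D)}\le8^{-k},$$
once $p$ is small enough. At most $4^k$ nearest-neighbor paths of $k$ sites start at a given site.

Let $\mathcal E$ be the following event, which depends only on the labels: for every $j$ with $2^j\ge2R$, every self-avoiding nearest-neighbor path of $2^j$ sites starting in $\{|m|\le2^{j+1}\}$ has at least half of its sites good. Then
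$$\mathbb P(\mathcal E^c)\le C\sum_{2^j\ge2R}2^{jd}\,2^{-2^j}\longrightarrow0.$$

Let $T(m)$ be the minimum, over nearest-neighbor paths from 0 to $m$, of the sum of the $t_n$ over the sites of the path. We may restrict to self-avoiding paths. Suppose $|m|\ge2^R$ and $\log_2(2R)\le j\le R-2$. The $2^j$ sites preceding the path's first visit to $\{|n|=2^{j+1}\}$ lie in the shell $\{2^j\le|n|<2^{j+1}\}$. On $\mathcal E$, they contribute at least $c/j$, by (6.5). Summing over $j$ gives, for large $R$,
$$T(m)\ge c_1\log R\qquad\text{on }\mathcal E,\ \text{for }|m|\ge2^R.$$

Extend $T$ multilinearly to each cell. Neighboring sites satisfy $|T(m)-T(m')|\le\max(t_m,t_{m'})$. Also, $\mathcal C^*\subset m+[-2,2]^d$ for every vertex $m$ of $\mathcal C$. Hence $|\nabla T|\le\sqrt d\,\operatorname{ess\,inf}_{\mathcal C^*}W$ on $\mathcal C$. For large $R$, both $W$ and $T$ vanish on $Q$.

Thus, on $\mathcal E$, the functions $W$ and $\eta=(1-T/(c_1\log R))_+$ satisfy the hypotheses of Lemma 6.1 with $\varepsilon=C/\log R$.

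**Step 3: the Cauchy average is screened.** Let $J=[E,E+\delta]$ with $0<\delta<1$. Define
$$\xi_\Lambda^J=\frac1\delta\int_J\xi_\Lambda(E')\,dE',\qquad\tilde\xi_\Lambda=\int\xi_\Lambda^J(\omega^s)\,\mathfrak c(ds),\qquad h=\xi_\Lambda^J-\xi_{\Lambda'}^J.$$
The shift does not affect the sites $|n|\le2r$. So Lemma 3.4(i) gives
$$\sup_{s\in\mathbb R}\mathbb E\,\xi_\Lambda^J(\omega^s)\le C,\qquad\mathbb E\,\tilde\xi_\Lambda\le C,\tag{6.6}$$
and the same bounds hold for $\Lambda'$.

On $\mathcal E$, apply Lemma 6.1 in both directions with $V=V_{\omega^{0\to x}}$. Integrating over $x\in[a,\omega_0]$ and using (2.2) gives $|\tilde\xi_\Lambda-\tilde\xi_{\Lambda'}|\le C\varepsilon(\tilde\xi_\Lambda+\tilde\xi_{\Lambda'})$. Therefore
$$\mathbb E\Big[1_{\mathcal E}\Big|\int h(\omega^s)\,\mathfrak c(ds)\Big|\Big]\le\frac C{\log R}.\tag{6.7}$$

**Step 4: removing the shift.** Let $\mathcal G$ be generated by all the labels and by the $\omega_n$ with $n\notin\mathcal A_R$. Put
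$$e(s)=\mathbb E\,\big|\mathbb E[h(\omega)-h(\omega^s)\mid\mathcal G]\big|.$$
By (6.6), $e(s)\le C$ for all $s$.

Given $\mathcal G$, the vector $(\omega^s_n)_{n\in\mathcal A_R}$ has a product density $\pi_s$. Squared Hellinger distance is subadditive over products, so
$$\|\sqrt{\pi_s}-\sqrt{\pi_0}\|_2^2\le\sum_n\|\sqrt{\rho_1}(\cdot-s\phi_n)-\sqrt{\rho_1}\|_2^2\le s^2\|\phi\|_2^2\,\|(\sqrt{\rho_1})'\|_2^2.$$
Write $\pi_0-\pi_s=(\sqrt{\pi_0}-\sqrt{\pi_s})(\sqrt{\pi_0}+\sqrt{\pi_s})$. The Cauchy–Schwarz inequality gives
$$e(s)\le C|s|\,\|\phi\|_2\,\big(\|h(\omega)\|_{L^2(\mathbb P)}+\|h(\omega^s)\|_{L^2(\mathbb P)}\big).$$
If $|s|\|\phi\|_2\le1$, then, given the labels, the $\omega^s_n$ are independent and $K$-regular for a fixed $K$. Lemma 3.4(ii) then bounds both norms. Consequently
$$e(s)\le C\min(1,|s|\,\|\phi\|_2)\qquad(s\in\mathbb R).\tag{6.8}$$

Since $\mathcal E\in\mathcal G$, (6.7) and (6.8) give
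$$\mathbb E|\mathbb E_{\mathcal A_R}h|\le\mathbb E\big|\mathbb E[h\mid\mathcal G]\big|\le C\,\mathbb P(\mathcal E^c)^{1/2}+\frac C{\log R}+C\int\min(1,|s|\|\phi\|_2)\,\mathfrak c(ds).$$
By (6.4), the right side tends to zero. It does not depend on $E$, $\delta$, $\tilde\rho$ or the boxes.

Let $\delta\downarrow0$, using right-continuity and bounded convergence for fixed boxes. This proves the assertion in $L^1$. The inequality $\|X\|_2\le\|X\|_1^{1/3}\|X\|_4^{2/3}$ and (3.2) give it in $L^2$. ∎

**Proof of Theorem 1 in case (a).** Fix $k$ and $\lambda$. Choose $R_0<\dots<R_k$ with $R_{i+1}>2^{R_i}$, so that the annuli $\mathcal A_{R_i}$ are disjoint. Every set $S$ with $|S|\le k$ misses one of them. Hence, for every $X\in L^2(\mathbb P)$,
$$\|\Pi_kX\|^2\le\sum_{i=0}^k\|\mathbb E_{\mathcal A_{R_i}}X\|^2.$$
Apply this to $X=\xi_\Lambda(E)-\xi_{\Lambda'}(E)$. Since $R_0$ can be arbitrarily large, Proposition 6.2 shows that
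$$\Pi_k\xi_\Lambda(E)\ \text{ converges in }L^2(\mathbb P)\text{ as }\Lambda\to\mathbb R^d,\text{ uniformly for }E\le\lambda.\tag{6.9}$$
By (3.2) and dominated convergence, $\Pi_k\Phi_\Lambda$ converges. This is what §5 required. ∎

## 7. The variance and the density of states

We use one criterion for both lower bounds.

**Block criterion.** *Let $F_\Lambda$ be translation covariant as in Lemma 4.1. Suppose there are a finite set $\mathcal B$ and events $\mathcal E_\pm$ of positive probability, depending only on $\omega_{\mathcal B}$, with the following property. For all $\Lambda$ containing a fixed cube,*
$$F_\Lambda(\omega^-)-F_\Lambda(\omega^+)\ge1\quad\text{whenever }\omega^\pm\in\mathcal E_\pm\text{ agree outside }\mathcal B.$$
*Then $\liminf L^{-d}\operatorname{Var}F_{\Lambda_L}>0$.*

Indeed, comparing two independent copies of $\omega_{\mathcal B}$ gives $\operatorname{Var}\mathbb E[F_\Lambda\mid\omega_{\mathcal B}]\ge\mathbb P(\mathcal E_-)\mathbb P(\mathcal E_+)$. The same bound holds for at least $cL^d$ disjoint translates of $\mathcal B$ in $\Lambda_L$. The corresponding centered conditional expectations are projections onto mutually orthogonal subspaces, so Bessel's inequality applies.

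### Proof of Theorem 2(i)

The upper bound follows from (3.2) and (4.1).

**Lower bound.** We compare a low and a high block, as in proofs of lower Wegner estimates (see [16]). Assume (1.2). Choose $0<\gamma\le u_-(b-a)/2$ such that
$$\mathcal N_a(E-\gamma)>\mathcal N_b(E+2\gamma),$$
with both arguments continuity points. Choose $0<\delta\le(b-a)/4$ with $\delta\|\sum_nu_n\|_\infty\le\gamma$.

There is $t$, independent of $\ell$, and a smooth partition $\chi_1^2+\chi_2^2=1$ with
$$\chi_1\in C_c^\infty(\Lambda_{\ell+t}),\qquad\chi_2=0\text{ on }\Lambda_\ell,\qquad|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\gamma1_{\Lambda_{\ell+t}}.$$
Let $\mathcal B$ consist of the $n$ for which $\operatorname{supp}u_n$ meets $\Lambda_{\ell+t}$. Put
$$\mathcal E_-=\{\omega_n\le a+\delta\text{ on }\mathcal B\},\qquad\mathcal E_+=\{\omega_n\ge b-\delta\text{ on }\mathcal B\}.$$

Let $\omega^\pm\in\mathcal E_\pm$ agree outside $\mathcal B$, and let $q_\pm$ be the quadratic forms of $H_\Lambda(\omega^\pm)$, where $\Lambda\supset\Lambda_{\ell+t}$. Since $V_{\omega^+}-V_{\omega^-}\ge\gamma1_{\Lambda_{\ell+t}}$, the IMS identity gives
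$$q_+(\psi)\ge q_+(\chi_1\psi)-\gamma\|\chi_1\psi\|^2+q_-(\chi_2\psi).$$

Let $N_{\rm out}$ count the eigenvalues at most $E$ of the form $q_-$ restricted to functions vanishing on $\Lambda_\ell$. The map $\psi\mapsto(\chi_1\psi,\chi_2\psi)$ is an isometry, so min–max gives
$$N_\Lambda(E,\omega^+)\le N^D_{\Lambda_{\ell+t}}(E+2\gamma,b\mathbf 1)+N_{\rm out}.$$
Dirichlet bracketing gives
$$N_\Lambda(E,\omega^-)\ge N^D_{\Lambda_\ell}(E-\gamma,a\mathbf 1)+N_{\rm out}.$$
Here $D$ indicates Dirichlet conditions and $\mathbf 1$ is the constant configuration. On subtracting, $N_{\rm out}$ cancels, and the difference is at least 1 for large $\ell$. Apply the block criterion.

**Exceptional energies.** Since $\mathcal N$ is continuous,
$$\mathcal N_b(E)\le\mathcal N(E)\le\mathcal N_a(E-).\tag{7.1}$$
If (1.2) fails, all three numbers are equal. Put $c_0=u_-(b-a)$, so that $\mathcal N_b(x)\le\mathcal N_a(x-c_0)$. If (1.2) fails at both $E$ and $E'$, where $E<E'<E+c_0$, then
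$$\mathcal N(E')=\mathcal N_b(E')\le\mathcal N_a(E-)=\mathcal N(E).$$
Thus $(E,E')\cap\Sigma=\emptyset$. Every interval shorter than $c_0$ therefore contains at most two exceptional points of $\Sigma$. ∎

### Proof of Theorem 2(ii)

Apply Theorem 1(a) with $\nu$ a finite linear combination of point masses. The limiting covariance is $\mathbb E[Z_EZ_{E'}]$, where $Z_E$ is given by (5.3) with $\nu=\delta_E$.

For fixed $\Lambda$, the map $E\mapsto\xi_\Lambda(E)$ is continuous in $L^2$, because a fixed energy is almost surely not an eigenvalue of $H_\Lambda(\omega)$ or of $H_\Lambda(\omega^{0\to a})$, as we now check for large $\Lambda$. For our purposes it is simpler to use $\Delta_0\xi_\Lambda(E)=-\Delta_0N_\Lambda(E)$, whose $L^2$-continuity is immediate from (3.2). Only this projection enters $\mathsf M_0\xi_\Lambda(E)$, so only its continuity is needed. By (6.9), $E\mapsto\Pi_kZ_E$ is continuous. Lemma 4.1 gives $\|(1-\Pi_k)Z_E\|^2\le C\langle E\rangle^d/k$. Hence $E\mapsto Z_E$ is continuous in $L^2$, and the covariance is continuous.

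Part (i) gives positivity under (1.2). It remains to show that $Z_E=0$ when (1.2) fails.

Let $\bar x=\mathbb E\omega_0$. For small $|\theta|$, put $\rho_\theta(x)=\rho(x)(1+\theta(x-\bar x))$, with corresponding expectation $\mathbb E^\theta$ and IDS $\mathcal N^\theta$. Differentiating the finite product of densities gives
$$\frac d{d\theta}\mathbb E^\theta N_{\Lambda_L}(E)=-\sum_ng_{\Lambda_L-n}(\theta),\qquad g_\Lambda(\theta)=\mathbb E^\theta\Big[\xi_\Lambda(E)\,\frac{\omega_0-\bar x}{1+\theta(\omega_0-\bar x)}\Big].$$
The $g_\Lambda$ are continuous and uniformly bounded. By the uniformity statement in Proposition 6.2, they converge uniformly near $\theta=0$ to a continuous function $g$. Therefore
$$\mathcal N^\theta(E)-\mathcal N^0(E)=-\int_0^\theta g.$$
Inequality (7.1) applies to each $\mathcal N^\theta$, so the left side vanishes. Thus $g(0)=0$.

Let $\omega'$ be $\omega$ with $\omega_0$ resampled independently. Since $\xi_\Lambda$ is nondecreasing in $\omega_0$,
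$$\mathbb E\big[|\omega_0-\omega_0'|\,|\xi_\Lambda(E,\omega)-\xi_\Lambda(E,\omega')|\big]=2g_\Lambda(0)\longrightarrow0.$$
As $\mu$ has no atoms, $\xi_\Lambda(E,\omega)-\xi_\Lambda(E,\omega')\to0$ in probability. By (3.2), it tends to zero in $L^2$. Hence $\Delta_0\xi_\Lambda(E)\to0$, and $Z_E=0$. ∎

### Proof of Proposition 3

Let $\mathcal B=\Lambda_\ell\cap\mathbb Z^d$. Change the couplings in $\mathcal B$ from $t$ to $t'$, one at a time in lexicographic order. The step at $n$ changes $Y_\Lambda(f)$ by a difference of two values of $\Phi_{\Lambda-n}$.

We use the properties recorded at the end of §5. All steps are uniformly bounded. As $\operatorname{dist}(n,\partial\Lambda_\ell)\to\infty$, the step tends to a constant $\alpha$, because the configuration seen from $n$ converges and $\Phi$ is continuous. So the total change is $\alpha\ell^d+o(\ell^d)$, uniformly in $\Lambda\supset\Lambda_\ell$ and in the couplings outside $\mathcal B$.

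Take $\Lambda=\Lambda_\ell$. Only $O(\ell^{d-1})$ sites outside $\mathcal B$ are then relevant, so
$$\alpha=\lim_{\ell\to\infty}\ell^{-d}\int\big(N_{\Lambda_\ell}(E,t'\mathbf 1)-N_{\Lambda_\ell}(E,t\mathbf 1)\big)\,d\nu=\int(\mathcal N_{t'}-\mathcal N_t)\,d\nu\ne0.$$
The second equality uses dominated convergence on bounded energy intervals and (5.2) for the tails.

Fix $\ell$ so large that the change has constant sign and modulus at least 2. By equicontinuity, it keeps its sign and has modulus at least 1 when the couplings in $\mathcal B$ vary in small neighborhoods of $t$ and $t'$. These neighborhoods have positive probability, and the block criterion gives $\sigma_f^2>0$.

For the last assertion we may assume $u\ge0$, after replacing $(u,\omega)$ by $(-u,-\omega)$ if necessary. Choose a unit vector $\varphi\in C_c^\infty(Q)$ with $\sqrt u\varphi\ne0$. For $\Lambda\supset Q$ and large $\lambda$, the projection $P=1_{(-\infty,\lambda]}(H_\Lambda)$ satisfies $\|(1-P)\varphi\|\le C/\lambda$. Hence $\operatorname{Tr}(uP)\ge\|\sqrt uP\varphi\|^2\ge c>0$, uniformly in $\Lambda$ and $\omega$.

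Formula (2.2) with $v=\sum_nu_n$ now gives $\int_{-\infty}^\lambda(\mathcal N_a-\mathcal N_b)\,dE>0$. The function $\mathcal N_a-\mathcal N_b$ is nonnegative and right-continuous, so it is positive on some interval. For strictly monotone $f$, its integral against $\nu$ is therefore nonzero. ∎

### Proof of Corollary 4

Since $\sum_nu_n=1$, we have $N_\Lambda(E+s,\omega)=N_\Lambda(E,\omega-s\mathbf 1)$. Differentiating the product density gives
$$\frac d{dE}\mathbb EN_{\Lambda_L}(E)=\sum_n\mathfrak n_{\Lambda_L-n}(E),\qquad\mathfrak n_\Lambda(E)=\int\rho'(x)\,\mathbb EN_\Lambda(E,\omega^{0\to x})\,dx.$$
Because $\rho'=0$ wherever $\rho=0$, the measure $|\rho'|\,dx$ is absolutely continuous with respect to $\mu$. A fixed energy is almost surely not an eigenvalue, so $\mathfrak n_\Lambda$ is continuous.

Since $\int\rho'=0$, we also have $\mathfrak n_\Lambda(E)=-\int\rho'(x)\,\mathbb E\xi_\Lambda(E,\omega^{0\to x})\,dx$. By Lemma 3.4(i), this is bounded uniformly in $\Lambda$ and $E\le\lambda$. For every $K>0$ and boxes as in Proposition 6.2,
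$$\sup_{E\le\lambda}|\mathfrak n_\Lambda(E)-\mathfrak n_{\Lambda'}(E)|\le K\delta_R+C\int_{\{|\rho'|>K\rho\}}|\rho'|.$$
Let $R\to\infty$ and then $K\to\infty$. This shows that $\mathfrak n_\Lambda$ converges locally uniformly to a continuous function $\mathfrak n$. Hence $L^{-d}\frac d{dE}\mathbb EN_{\Lambda_L}\to\mathfrak n$ locally uniformly, and $\mathcal N'=\mathfrak n$. ∎
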